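# Braid invariance and many-particle scattering in (2+1)-dimensional quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Hilbert space of scattering states for any number $N$ of massive spinning particles in (2+1)-dimensional gravity, at all energies, and decompose it under the Lorentz double. The two-particle space of Bais, Muller and Schroers is the part of the case $N=2$ below the Gott threshold. Continuing their $S$-matrix through that threshold gives the cross section of a Gott pair. For slow particles, but to all orders in Newton's constant, we reduce the $N$-body problem to free motion on a flat Kähler cone, prove asymptotic completeness and derive the $S$-matrix. Infinitely many phase shifts are found explicitly for all masses and spins. The whole $S$-matrix is found in closed form for a one-parameter family of three-body systems and for five systems of three, four or five identical bosons.

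## 1 Introduction

Quantum scattering in (2+1)-dimensional gravity has been studied since the work of 't Hooft [1] and of Deser and Jackiw [2], and the braid group has long been expected to govern the many-body problem [3]. Bais, Muller and Schroers [4] gave this expectation an algebraic form. Using the quantum double of the Lorentz group, or Lorentz double, they constructed the Hilbert space of two spinning particles and computed their cross section. They required the relative speed to stay below the threshold found by Gott [5], and left faster or more numerous particles as open problems.

Both problems have resisted other methods too. Sums over braids were proposed as amplitudes in [3, 6], and the braid action on the unconstrained quantum states is worked out in [7]. The exact two-body quantisation of Louko and Matschull [8] excludes Gott pairs. The classical $N$-body problem was analysed in [9, 10]. Building on this, Ciafaloni and Munier [11] found the Hamiltonian of three slow particles and conjectured a $U(N-1)$ symmetry in general, but reported that they could not construct single-valued eigenfunctions or the Hilbert space.

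This paper removes both restrictions at the level of states, and solves the many-body scattering problem for slow particles. The velocities of the particles are encoded in a hyperbolic surface with cone points. Such surfaces were used to build classical spacetimes in [12], and appear in a recent quantisation with negative cosmological constant [13]. For slow particles they degenerate to flat surfaces. The geometry of the moduli space of these is due to Deligne and Mostow [14], Thurston [15], Couwenberg, Heckman and Looijenga [16], and de Borbon and Panov [17]. We combine it with the functional calculus on cones of Cheeger and Taylor [18].

Sect. 2 recalls the Lorentz double and explains why the construction of [4] stops at two particles. In sect. 3 we define the $N$-particle Hilbert space and obtain its decomposition (3.4). In sect. 4 we extend the two-body $S$-matrix postulated in [4] to all energies, which leads to the cross section (4.4). In sect. 5 we derive the $S$-matrix (5.7) of $N$ slow particles from their Schrödinger equation and evaluate it in a number of cases. We do not obtain a relativistic $S$-matrix for $N\ge3$. Sect. 6 discusses the results, and two technical arguments are given in appendices.

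We set $\hbar$ and the speed of light to 1 and write $\ell_P=\hbar G$. Masses are measured in units of $(8\pi G)^{-1}$, so that they equal deficit angles. Throughout, $N\ge2$, $\mu_i>0$ and $\mu_0:=\sum_i\mu_i<2\pi$.

## 2 The Lorentz double and the braid group

### 2.1 Representations and braiding

Let $L$ be the universal cover of the connected Lorentz group, with rotations $r(\psi)$, boosts $b(\zeta)$ and central element $\Omega=r(2\pi)$. It acts on the hyperbolic plane $\mathbb H$ of unit velocities, and we identify it with the universal cover of the unit tangent bundle of $\mathbb H$. It also acts faithfully on the universal cover $\mathbb R$ of the ideal boundary of $\mathbb H$, where $\Omega$ is the translation by $2\pi$.

A particle of mass $\mu$ in the frame $x\in L$ has as its velocity the base point $q\in\mathbb H$ of $x$. Its group valued momentum is $g=x\,r(\mu)x^{-1}$, the rotation by $\mu$ about $q$. The irreducible representation $V_{\mu s}$ of the Lorentz double consists of functions with $\phi(xr(\psi))=e^{-is\psi}\phi(x)$. An element $A$ of the double acts by

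$$(A\phi)(x)=\int_L dw\,A(g,w)\,\phi(w^{-1}x).\tag{2.1}$$

The ribbon element $c$ sends $\phi(x)$ to $\phi(g^{-1}x)$. Physical states satisfy $c=\Omega$ [4]. For the individual particles this means

$$s_i(2\pi-\mu_i)\in2\pi\mathbb Z,\tag{2.2}$$

which we assume from now on. The $R$-matrix, followed by the flip of two neighbouring factors, implements the braid move

$$(x_k,x_{k+1})\mapsto(g_kx_{k+1},\,x_k).\tag{2.3}$$

This preserves the total momentum $g=g_1\cdots g_N$ and the measure $\prod_i dq_i$ on $\mathbb H^N$.

The product of rotations by $a$ and $a'$ about points a distance $\xi$ apart has, in $SU(1,1)$, the half-trace

$$T=\cos\tfrac a2\cos\tfrac{a'}2-\sin\tfrac a2\sin\tfrac{a'}2\cosh\xi.\tag{2.4}$$

The Gott threshold is $T=-1$.

### 2.2 The difficulty with three particles

For two particles (2.3) preserves the relative rapidity. It therefore acts on the universal cover of the space of distinct velocities, which is where the wave functions of [4] live. For three particles this fails, because $g_1q_2$ may coincide with $q_3$.

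Nor can we simply divide $\mathbb H^N$ by the braids. The $N$-tuples of total mass $\mu\in(\mu_0,2\pi)$, modulo Lorentz transformations, form one of the compact spaces of Deroin and Tholozan [19]. Maret proved that the pure braid group acts ergodically on these [20]. Below the threshold, a measurable Lorentz and braid invariant function of the velocities thus depends on $\mu$ alone. The holonomies do not carry enough information to describe the relative motion.

## 3 The Hilbert space of $N$ gravitating particles

### 3.1 Velocity surfaces

If $\Sigma$ is a hyperbolic surface with cone angles $2\pi-\mu_i$, then $d\tau^2-\tau^2ds_\Sigma^2$ is a flat spacetime in which particles of masses $\mu_i$ fly apart from one event [12]. We use such surfaces in place of lists of asymptotic velocities.

Take an oriented compact hyperbolic disc $D$ with $N$ labelled interior cone points of these angles, whose smooth boundary has geodesic curvature $k>0$. Attach to it the collar $d\rho^2+(\cosh\rho+k\sinh\rho)^2d\ell^2$, $\rho\geq0$, where $\ell$ is arc length on $\partial D$. We call the resulting complete surface $\Sigma$ a *velocity surface*. The choice of $D$ is not part of the data.

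Parametrise the ideal boundary of $\Sigma$ anticlockwise by $u\in\mathbb R/\mathbb Z$. A developing map of the collar has boundary values which lift to an increasing function $f:\mathbb R\to\mathbb R$, and

$$f(u+1)=\kappa f(u)\tag{3.1}$$

for some $\kappa\in L$. A *frame* is such a function, where $f(u)$ and $f(u+1)$ are identified. The frames of $\Sigma$ form a copy of $L/\langle\kappa\rangle$. Let $X_N$ be the set of framed velocity surfaces up to isometry. Let $\hat X_N$ be the set obtained by also choosing a direction $e_i$ at each cone point.

To introduce coordinates, draw disjoint arcs which leave the cone points in the directions $e_i$ and end along geodesic rays at $u_1<\dots<u_N<u_1+1$, numbering the particles accordingly. The value $f(u_i)$ lifts the developed tangent of the $i$-th ray to $L$. Continuing this lift back to the cone point gives $x_i\in L$, and hence $q_i$ and $g_i$.

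Now cut $\Sigma$ along the arcs and develop the resulting disc. The two sides of the $i$-th cut are related by a rotation $\gamma_i$ through $\mu_i$. Each cut that we cross on the way round the ideal boundary undoes one of these rotations, so

$$g_k=\gamma_1^{-1}\cdots\gamma_{k-1}^{-1}\,\gamma_k\,\gamma_{k-1}\cdots\gamma_1 .$$

Meanwhile the outward normal of the disc turns once. Hence

$$\kappa=\Omega\,\gamma_1^{-1}\cdots\gamma_N^{-1}=\Omega g^{-1},\qquad g=g_1\cdots g_N.\tag{3.2}$$

Any two systems of arcs are related by two kinds of move and their inverses. The first redraws the $(k+1)$-th arc so that it passes on the other side of the $k$-th cone point and ends before $u_k$. This omits the factor $\gamma_k^{-1}$, and so is exactly (2.3). The second winds an arc once around its own cone point, which multiplies $x_i$ on the right by $r(2\pi-\mu_i)$.

In appendix A we show that, away from the null set where $\kappa$ is parabolic, the $x_i$ are local coordinates making $\hat X_N$ a manifold, with these moves as transition functions. Likewise the $q_i$ are local coordinates on $X_N$. In particular $\prod_i dq_i$ is a well defined measure on $X_N$.

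### 3.2 The total momentum

Each $g_i$ moves every point of $\mathbb R$ forward. By (3.2), $\kappa$ therefore moves every point by less than $2\pi$. By (3.1) it moves some point forward. If $\kappa$ has no fixed point on $\mathbb R$, it has none on the circle either, and so

$$\kappa\sim r(2\pi\alpha),\qquad g\sim r(\mu),\qquad \alpha=1-\frac{\mu}{2\pi}\in(0,1),\tag{3.3}$$

where $\sim$ denotes conjugacy. Otherwise $\kappa$ is parabolic or conjugate to a boost $b(\zeta)$ with $\zeta>0$.

In the case (3.3) we have $\mu\geq\mu_0$ (compare [21]). Indeed, every partial product $g_1\cdots g_k$ moves all points forward, and by no more than $g$ does, so it is a rotation through an angle in $(0,2\pi)$. It remains to see that the angle $a''$ of a product is at least $a+a'$ when all three angles lie in this range. If $a+a'<2\pi$, this follows from (2.4). If $a+a'\ge2\pi$, increase $\xi$ from zero. The translation number of the product starts at $a+a'$ and would have to pass through $2\pi$, where $T\le-1$. Since $T$ decreases with $\xi$, the product would never be elliptic again, so this case does not occur.

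All values $\mu\in(\mu_0,2\pi)$ and $\zeta>0$ are attained. To see this, double the convex region of $\mathbb H$ bounded by a ray, $N-1$ segments and another ray, with exterior angles $\mu_i/2$. The total turning is less than $\pi$, so the rays diverge by the Gauss-Bonnet theorem. Far out they are joined by a circle, horocycle or equidistant curve orthogonal to both. The double is therefore a velocity surface. When all segments shrink, $\mu\to\mu_0$. When the last segment grows and the others stay short, the half-trace of $g$ tends to $-\infty$ by (2.4). Continuity gives all intermediate values.

### 3.3 The Hilbert space and its decomposition

We define $\mathcal H_N$ to be the space of functions $\Phi$ on $\hat X_N$ which are multiplied by $e^{-is_i\psi}$ when $e_i$ is rotated by $\psi$, and for which $|\Phi|^2$ is integrable over $X_N$. The directions at a cone point form a circle of length $2\pi-\mu_i$, so the consistency condition for this definition is precisely (2.2).

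The group $L$ acts by changing the frame, and $g=\Omega\kappa^{-1}$ is a function on $X_N$. Formula (2.1) thus defines a representation of the Lorentz double on $\mathcal H_N$. In each chart it has the form of the tensor product of the $V_{\mu_is_i}$, and the charts are glued by the $R$-matrix. Moreover $c=\Omega$ holds identically, because $\kappa$ fixes the frame from which it is computed.

An orientation preserving isometry of $\Sigma$ which fixes the cone points is a conformal automorphism of a disc with two fixed points, and hence trivial. So every $L$-orbit in $X_N$ is a copy of $L/\langle\kappa\rangle$, and the orbit space has dimension $2N-3$. Since $L$ is unimodular, our measure is the Haar measure along the orbits times a positive density on the orbit space. In each orbit choose, measurably, directions $e_i$ and a frame with $\kappa=r(2\pi\alpha)$ or $\kappa=b(\zeta)$. This exhibits $\mathcal H_N$ as a direct integral of the spaces $L^2(L/\langle\kappa\rangle)$.

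We decompose these under the right action of the centraliser of $\kappa$. For a rotation we obtain the $V_{\mu s}$ with $s=n/\alpha$, $n\in\mathbb Z$. For a boost the centraliser is $\mathbb R\times\mathbb Z$. The irreducible representations $W_{\zeta s\theta}$ of the double then consist of functions with

$$\phi(x\,b(\eta)\Omega^k)=e^{-is\eta-ik\theta}\phi(x),$$

and invariance under $\kappa$ requires $s=2\pi n/\zeta$.

Finally, the half-trace of $g$ is analytic and non-constant on $\mathbb H^N$, so its critical points form a null set. By Sard's theorem and the coarea formula, the measure on the orbit space is an integral over $\mu$ or $\zeta$ of measures on the level sets. By sect. 3.2 almost all of these level sets are non-empty manifolds of dimension $2N-4$. We have shown that

$$\mathcal H_N\simeq\left(\int_{\mu_0}^{2\pi}\!d\mu\bigoplus_{n\in\mathbb Z}V_{\mu,\,n/\alpha}\;\oplus\;\int_0^\infty\! d\zeta\bigoplus_{n\in\mathbb Z}\int_0^{2\pi}\!d\theta\;W_{\zeta,\,2\pi n/\zeta,\,\theta}\right)\otimes\mathcal K_N,\tag{3.4}$$

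where $\mathcal K_N$ is the $L^2$-space of a level set. It is infinite-dimensional for $N\ge3$. Elliptic representations of mass greater than $2\pi$ never appear, however fast the particles move.

## 4 Two-particle scattering beyond the Gott threshold

### 4.1 The two-particle Hilbert space

For $N=2$ the doubles of sect. 3.2 are the only velocity surfaces. Uniformise $\Sigma$ as the unit disc and reflect in the Poincaré geodesic through the two cone points. The reflected metric is $e^{2\omega}$ times the original one. Here $\omega$ is continuous at the cone points, tends to zero at the boundary and satisfies $\nabla^2\omega=e^{2\omega}-1$. By the maximum principle $\omega=0$. The reflection is thus an isometry, and $\Sigma$ is determined by the distance $\xi$ between its cone points.

It follows that $\mathcal K_2=\mathbb C$, and that $\mathcal H_2$ consists of the functions on $L\times\mathbb R^+$ obeying $c=\Omega$. The first summand of (3.4) is the Hilbert space of [4]. The second describes Gott pairs, for which

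$$\cosh\tfrac\zeta2=\sin\tfrac{\mu_1}2\sin\tfrac{\mu_2}2\cosh\xi-\cos\tfrac{\mu_1}2\cos\tfrac{\mu_2}2.\tag{4.1}$$

### 4.2 The cross section

The $S$-matrix postulated in [4] is $e^{-i\pi|l|}$, where $l=n/\alpha-s_1-s_2$. This has no limit as $\alpha\to0$. The obstacle is a half-turn $e^{-i\pi l}$ in the centre of mass frame, which merely relabels the incoming states and has no meaning once that frame ceases to exist. Removing it leaves

$$S_n=\begin{cases}1,&n\ge n_0,\\ Q,&n<n_0,\end{cases}\qquad Q=e^{-2\pi i(s_1+s_2)}\,\Omega,\tag{4.2}$$

with $n_0=\lceil\alpha(s_1+s_2)\rceil$. The operator $Q$ is the monodromy $R_{21}R$. Thus (4.2) says that passing on the two sides of a particle differs by one full braid, as it does classically [3].

Every ingredient of (4.2) survives the threshold. In both summands of (3.4), $n$ is the Fourier mode of the circle action of $\kappa^{\chi/2\pi}$, $\chi\in\mathbb R/2\pi\mathbb Z$. We therefore adopt (4.2) for Gott pairs too, with any integer $n_0$. It is unitary and commutes with the Lorentz double. The role of the scattering angle is played by $\chi$, which now measures a boost of rapidity $\zeta\chi/2\pi$ along the axis of $g$.

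To normalise the cross section we need the spacing $\delta$ between the impact parameters of successive partial waves. The Poincaré group is the tangent group of the Lorentz group, and separating the world lines along their common normal is the tangent to increasing $\xi$. For impact parameter $\varrho$ the translational invariant of the total holonomy is therefore

$$8\pi\ell_P\,s=\varrho\,\frac{d\mu}{d\xi}+\dots,$$

where the omitted terms are proportional to $s_1$ and $s_2$ and independent of $n$. Above the threshold $\zeta$ replaces $\mu$. From (2.4) and the values of $s$ in (3.4),

$$\delta=\frac{4\pi^2\ell_P}{\sin\frac{\mu_1}2\sin\frac{\mu_2}2\sinh\xi}\times\begin{cases}\sin(\pi\alpha)/(\pi\alpha)&\text{below the threshold},\\ \sinh(\zeta/2)/(\zeta/2)&\text{above it}.\end{cases}\tag{4.3}$$

Away from the classical directions the cross section is

$$\frac{d\sigma}{d\chi}=\frac{\delta}{2\pi}\Big|\sum_nS_ne^{in\chi}\Big|^2,$$

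with the series summed in the sense of Abel. Below the threshold this reproduces the angular dependence found in [4]. The prefactor replaces the flat-space flux factor used there, and agrees with it for small total mass.

Above the threshold $\Omega=e^{i\theta}$ is independent of $n$, and the sum is $(1-Q)e^{in_0\chi}/(1-e^{i\chi})$. For every choice of $n_0$ we find

$$\frac{d\sigma}{d\chi}=\frac{4\pi\ell_P\sinh\frac\zeta2}{\zeta\sin\frac{\mu_1}2\sin\frac{\mu_2}2\sinh\xi}\;\frac{\sin^2\!\big(\frac\theta2-\pi(s_1+s_2)\big)}{\sin^2\frac\chi2}.\tag{4.4}$$

A beam concentrated at one point of $X_2$ contains all values of $\theta$ with equal weight, so the last numerator is replaced by $1/2$. The cross section is then independent of the spins. For $\xi\to\infty$ it is asymptotic to $2\pi\ell_P/(\zeta\sin^2\frac\chi2)$.

## 5 Quantum scattering of $N$ slow particles

We now work to leading order in the velocities, keeping the deficit angles finite. In this section $m_i=\mu_i/2\pi$ and $\alpha=1-\sum_im_i$.

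### 5.1 The configuration space

Write the velocities as small complex numbers $v_i$. To first order $g_i$ is the rotation of $\mathbb C$ by $\mu_i$ about $v_i$, and (2.3) becomes the linear map

$$(v_k,v_{k+1})\mapsto\big(v_k+e^{i\mu_k}(v_{k+1}-v_k),\,v_k\big).\tag{5.1}$$

The product of the first $k$ rotations has the angle $M_k=\mu_1+\dots+\mu_k$ and a centre $c_k(v)$ which is linear in $v$. Applying (2.4) to each new factor in turn gives $\mu=\mu_0+h(v)+O(v^4)$, where

$$h(v)=\sum_{k=1}^{N-1}\frac{\sin\frac{M_k}2\,\sin\frac{\mu_{k+1}}2}{\sin\frac{M_{k+1}}2}\,\big|v_{k+1}-c_k(v)\big|^2.\tag{5.2}$$

This Hermitian form is positive definite on the centre of mass subspace $c_N=0$. It is braid invariant because $\mu$ is.

To the same order, space is a flat plane with cone points. Its metric is $|F'(z)\,dz|^2$ with $F'=\prod_i(z-z_i)^{-m_i}$, and the configuration space is

$$C_N=\{(z_1,\dots,z_N)\in\mathbb C^N\;|\;z_i\ne z_j\}/\text{translations}.$$

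Fix the primitive $F=z^\alpha/\alpha+\dots$ by omitting the constant term at infinity. Put $w_i=F(z_i)$, where $F$ is continued along a system of arcs. As in sect. 3.1, the $w_i$ change by (5.1) when the arcs are changed. They satisfy $c_N(w)=0$ because the monodromy at infinity fixes the origin.

The $w_i$ are local coordinates on $C_N$. Suppose that a variation $\delta z_i$ leaves them fixed. Then $\delta F$ and $F'$ have the same monodromy, so their ratio is a single-valued holomorphic function. It is bounded at infinity and tends to $-\delta z_i$ at $z_i$. By Liouville's theorem it is constant, and the variation is a translation.

Thus $h(dw)$ is a flat Kähler metric on $C_N$, with holonomy in $U(N-1)$. Appendix B proves that its geodesic Hamiltonian is the slow-motion ADM Hamiltonian for every $N$. This establishes the symmetry conjectured in [11]. Scaling the $z_i$ by $\rho$ scales the $w_i$ by $\rho^\alpha$, so the metric is a cone,

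$$ds^2=dr^2+r^2ds_Y^2,\qquad r^2=\frac{2h(w)}{8\pi G},\qquad \dim Y=2N-3.\tag{5.3}$$

The flat structure is that of the Lauricella system [16]. We use three facts about it, proved in [17, Theorems 1.1, 1.4 and 1.9] under conditions which follow from $m_i>0$ and $\sum m_i<1$.

1. The metric completion of $C_N$ is $\mathbb C^{N-1}$ with a polyhedral Kähler cone metric, of angle $2\pi-\mu_i-\mu_j$ around $z_i=z_j$.
2. Up to scale, this is the only polyhedral Kähler cone metric with these singular hyperplanes and angles.
3. Its holonomy is irreducible.

The effect of spin can be read off from $\mathcal H_N$. Write $x_i$ as a small boost times $r(\psi_i)$, and $\Phi=e^{-i\sum s_i\psi_i}\Psi$. The move (2.3) increases $\psi_{k+1}$ by $\mu_k$. Consequently $\Psi$ is multiplied by

$$e^{-2\pi i(m_is_j+m_js_i)}\tag{5.4}$$

when particle $i$ goes once anticlockwise around particle $j$. These phases define a flat line bundle on $C_N$. We take the wave functions to be sections of this bundle, so that their asymptotic amplitudes match the slow states in $\mathcal H_N$.

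The Hamiltonian $H$ is half the Laplacian of (5.3) on such sections. We choose the Friedrichs extension, which means that there are no additional contact interactions. Since $C_N$ is the physical configuration space, all the monodromy conditions are built in.

### 5.2 The $S$-matrix

Let $\Delta_Y\ge0$ be the Friedrichs Laplacian of the bundle over $Y$, and define

$$\nu=\sqrt{\Delta_Y+(N-2)^2},\qquad\lambda=\nu-(N-2).$$

On a spectral subspace of $\nu$, the operator $H$ is a Bessel operator on $L^2(r^{2N-3}dr)$. It is diagonalised by the unitary Hankel transform [18]

$$(U\Psi)(k)=\int_0^\infty(kr)^{2-N}J_\nu(kr)\,\Psi(r)\,r^{2N-3}dr .$$

Weber's second exponential integral [22, §13.31] gives the kernel of $e^{-itH}$ for $\pm t>0$:

$$\frac{(rr')^{2-N}}{it}\;e^{i(r^2+r'^2)/2t}\,e^{\mp i\pi\nu/2}J_\nu\!\left(\frac{rr'}{|t|}\right).$$

Introduce the unitary operators $(D_t\Psi)(r)=(it)^{1-N}e^{ir^2/2t}\Psi(r/|t|)$. The kernel then amounts to the exact factorisation

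$$e^{-itH}=D_t\;e^{\mp i\pi\lambda/2}\;U\;e^{ir^2/2t}.\tag{5.5}$$

The last factor tends strongly to the identity as $t\to\pm\infty$. Hence, for every state $\Psi$,

$$\lim_{t\to\pm\infty}\big\|e^{-itH}\Psi-D_t\Psi_\pm\big\|=0,\qquad\Psi_\pm=e^{\mp i\pi\lambda/2}U\Psi.\tag{5.6}$$

The functions $\Psi_\pm$ are the amplitudes for the rescaled configuration $w/|t|$. This is the configuration of velocities in the future and of reversed velocities in the past. Both maps $\Psi\mapsto\Psi_\pm$ are unitary, so the theory is asymptotically complete: there are no bound clusters, and every asymptotic state occurs. The $S$-matrix, defined by $\Psi_+=S\Psi_-$, is

$$S=e^{-i\pi\lambda}=\exp\Big(-i\pi\Big[\sqrt{\Delta_Y+(N-2)^2}-(N-2)\Big]\Big).\tag{5.7}$$

Without gravity $Y$ is a round sphere, $\lambda$ is the degree of a spherical harmonic and $S$ is the antipodal map, as it must be. For $N=2$, $Y$ is a circle of length $2\pi\alpha$. By (2.2) and (5.4), $\lambda=|l|$ with $l\in\mathbb Z/\alpha-s_1-s_2$. This derives the postulate of [4], spins included, in the slow limit.

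### 5.3 Exact phase shifts

Let $a_{ij}\in[0,1)$ be the fractional part of $-(m_is_j+m_js_i)$. Let $P$ be a translation invariant homogeneous polynomial of degree $d$ in the $z_i$. Then

$$\Psi=P(z)\prod_{i<j}(z_i-z_j)^{a_{ij}}$$

has the monodromy (5.4). It is locally a holomorphic function of the flat coordinates, and hence harmonic. It is homogeneous in $r$ of degree

$$\lambda_d=\frac1\alpha\Big(d+\sum_{i<j}a_{ij}\Big).\tag{5.8}$$

Its restriction $\psi$ to $Y$ therefore satisfies the differential equation $\Delta_Y\psi=\Lambda\psi$ with $\Lambda=\lambda_d(\lambda_d+2N-4)$.

We must check that $\psi$ lies in the Friedrichs domain. By fact 1 the completion of $Y$ is compact and piecewise spherical, with singularities in codimension two, and $\psi$ is bounded on it. There are thus compactly supported logarithmic cut-offs $0\le\phi_j\le1$ with $\phi_j\to1$ and $\int|\nabla\phi_j|^2\to0$. Integration by parts gives

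$$\int|\nabla(\phi_j\psi)|^2=\Lambda\int\phi_j^2|\psi|^2+\int|\nabla\phi_j|^2|\psi|^2 .$$

The right-hand side is bounded, so $\psi$ belongs to the form domain and is an eigenfunction.

For all $N$, all masses and spins, and every $d\geq0$, we conclude that $S=e^{-i\pi\lambda_d}$ on a space of partial waves of dimension $\binom{d+N-2}{N-2}$. Complex conjugation gives a second family, with $a_{ij}$ the fractional part of $m_is_j+m_js_i$. For $N=2$ the two families contain all partial waves.

### 5.4 Solvable many-body problems

For special masses the whole $S$-matrix can be found. We take the particles to be spinless. The cut-offs just used show that adding or removing fixed sets of codimension two does not change the Friedrichs Laplacian.

First consider three distinguishable particles with

$$\mu_1=2\pi\alpha,\qquad\mu_2=\mu_3=\pi-2\pi\alpha,\qquad0<\alpha<\tfrac12 .$$

Take a product of two cones of angle $4\pi\alpha$, with metrics $|z_\pm|^{4\alpha-2}|dz_\pm|^2$. Divide by the group of order four generated by the exchange of $z_+$ and $z_-$ and by their common change of sign. The quotient map is

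$$z_2-z_1=(z_++z_-)^2,\qquad z_3-z_1=(z_+-z_-)^2 .$$

It is branched with order two over $z_1=z_2$ and $z_1=z_3$, producing cone angles $\pi$. It is unbranched over $z_2=z_3$, where $z_+z_-=0$ and the angle is $4\pi\alpha$. These are the angles of fact 1, so by fact 2 the quotient is the completion of $C_3$, up to scale.

Both $e^{-itH}$ and $D_t$ factorise on the product. In terms of the Fourier modes $n_\pm$ in $\arg z_\pm$,

$$S=\exp\Big(-i\pi\,\frac{|n_+|+|n_-|}{2\alpha}\Big),\tag{5.9}$$

acting on symmetric functions with $n_++n_-$ even. The three-body amplitude is thus a sum, over four images, of products of two of the two-body amplitudes of [1, 2].

Next consider $N\ge3$ identical bosons of mass $\mu_i=\pi-2\pi/k$, with $k\ge3$ an integer. The condition $\mu_0<2\pi$ reads $1/N+1/k>1/2$, which has five solutions.

| $N$ | $k$ | $\mu_i$ | $\Gamma$ | $1/\alpha$ |
|---|---|---|---|---|
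| 3 | 3 | $\pi/3$ | $G_4$ | 2 |
| 3 | 4 | $\pi/2$ | $G_8$ | 4 |
| 3 | 5 | $3\pi/5$ | $G_{16}$ | 10 |
| 4 | 3 | $\pi/3$ | $G_{25}$ | 3 |
| 5 | 3 | $\pi/3$ | $G_{32}$ | 6 |

Here $\Gamma\subset U(N-1)$ is a finite group generated by complex reflections of order $k$, named as in the Shephard-Todd list. Orlik and Solomon [23] proved that $\mathbb C^{N-1}/\Gamma$ is isomorphic to the quotient of $\mathbb C^{N-1}$ by the symmetric group $S_N$, with the discriminants corresponding to each other.

The Euclidean metric on $\mathbb C^{N-1}/\Gamma$ has angle $2\pi/k$ around the discriminant. It lifts to a polyhedral Kähler cone metric on the space of the $z_i$, with angle $4\pi/k=2\pi-2\mu_i$ around each collision hyperplane. By fact 2 this is our metric, up to scale. (Such identifications are also obtained in [16].)

The bosonic wave functions are therefore the $\Gamma$-invariant functions on flat $\mathbb C^{N-1}$, and $H$ is the free Hamiltonian. Its $S$-matrix is the inversion $w\mapsto-w$, that is

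$$(S\Psi)(z_1,\dots,z_N)=\Psi\big(e^{i\pi/\alpha}z_1,\dots,e^{i\pi/\alpha}z_N\big).\tag{5.10}$$

These five systems show no diffraction at all. In the four cases with $N=3$ or $N=5$, the integer $1/\alpha$ is even and $S=1$. Whatever the initial state, the particles then leave in the directions from which they came, with their initial speeds.

## 6 Discussion and outlook

Wave functions on velocity surfaces look locally like tensor products of one-particle states, and the $R$-matrix of the Lorentz double appears as their transition function. This gives a Hilbert space for all particle numbers and energies, in which the spin rule of [4] holds automatically. Near the bottom of the spectrum the same geometry yields a complete scattering theory, exact in Newton's constant.

The results rest on different assumptions. The space $\mathcal H_N$ is a construction, supported by its local structure and its agreement with [4]. We have not derived it from combinatorial quantisation. The cross section (4.4) assumes the rule (4.2), as that of [4] does, and it concerns asymptotic states only, since the intervening spacetime contains closed timelike curves. The results of sect. 5 follow from the Schrödinger equation specified in sect. 5.1 without further approximation.

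The main open problem is the relativistic $S$-matrix for $N\geq3$. It should be a unitary operator on the multiplicity spaces in (3.4) which reduces to (5.7) as $\mu\to\mu_0$. It would be interesting to know whether any of the solvable cases remain solvable at finite velocity.

## Appendix A. Coordinates on the space of velocity surfaces

Fix a point of $\hat X_N$ and a system of arcs, with coordinates $x\in L^N$. Removing small discs around the cone points from $D$ leaves a compact hyperbolic surface with boundary. By the Ehresmann-Thurston principle [24], every nearby holonomy is realised by a nearby hyperbolic structure, unique up to isotopy and thickening.

Apply this to the holonomy defined by $x'$ near $x$. The rotation angles are unchanged, so the small discs can be refilled with cones. The outer boundary stays strictly convex, so the collar can be attached. The frame and the directions are then fixed by $x'$. This defines a map $y$ from a neighbourhood of $x$ to $\hat X_N$. By uniqueness, two such maps with a common value differ nearby by a fixed change of arcs. Countably many of them suffice, since the metrics on $D$ form a separable space.

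It remains to prove that small charts are injective and that distinct points are separated. Suppose that $y(x^{(j)})=\tilde y(\tilde x^{(j)})$, where $x^{(j)}\to x$, $\tilde x^{(j)}\to\tilde x$ and the limit of $\kappa$ is not parabolic. By the Arzelà-Ascoli theorem, a subsequence of the isometries between the surfaces converges to an isometry of the limits. These isometries eventually lie in one isotopy class. Hence

$$\tilde x^{(j)}=\kappa_j^{\,n_j}\,\beta(x^{(j)}),$$

where $\beta$ is a fixed change of arcs and the integer $n_j$ accounts for a shift of $u$.

The $\kappa_j$ converge to a non-trivial rotation or boost. Their powers therefore leave every compact subset of $L$ uniformly in $j$, and $n_j$ is bounded. Passing to the limit along a subsequence gives $y(x)=\tilde y(\tilde x)$, which is the Hausdorff property.

If $y=\tilde y$ and $x=\tilde x$, the limiting isometry fixes the cone points and is the identity. Then we may take $\beta$ to be trivial, and $\kappa^nx=x$ forces $n=0$. Thus $x^{(j)}=\tilde x^{(j)}$ eventually, which gives injectivity. Forgetting the directions gives the same statements for $X_N$.

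## Appendix B. The ADM Hamiltonian of slow particles

In maximal slicing, spinless particles have canonical coordinates $z_i$ and $p_i$ with $\sum p_i=0$. According to [11, sect. 2], at lowest order in the velocities $\mu-\mu_0$ is a constant multiple of

$$E=\int\left|\frac{\Pi}{F'}\right|^2d^2z,\qquad\Pi=\sum_i\frac{p_i}{z-z_i}.$$

The time gauge used there has the Hamiltonian $\log E$, which generates the same trajectories. We show that $E$ is a constant multiple of the squared norm of the covector $\sum p_i\,dz_i$ in the metric $h(dw)$.

Consider multi-valued functions $f$ of finite Dirichlet energy which vanish at infinity and have limits $f_i$ at $z_i$. Require the monodromy around $z_i$ to be the rotation by $-\mu_i$ about $f_i$. For two such functions put

$$B(f,\tilde f)=\int df\wedge d\overline{\tilde f}.$$

The quantity $\frac i2B(f,f)$ is the signed area of the image of the cut plane. The images of the two sides of each cut are congruent, so by Stokes' theorem this area depends only on the $f_i$ and the masses. It is independent of the choice of cuts. Hence $B$ is an invariant sesquilinear form in the values $f_i$. By irreducibility of the holonomy, $B=Ch$ for a constant $C$.

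Define $V$ by $d\bar V=\Pi\,dz/F'$ and $V(\infty)=0$. This is a function of the required type, because $\Pi/F'$ behaves as $(z-z_i)^{m_i-1}$ at $z_i$ and is $O(|z|^{-1-\alpha})$ at infinity. Call its values $v_i$.

Given a variation $\delta z_i$, choose a smooth function $\epsilon$ of compact support which equals $\delta z_i$ near $z_i$. Then $f=\delta F+\epsilon F'$ is also of the required type, with values $\delta w_i$. The Cauchy-Pompeiu formula gives

$$Ch(\delta w,v)=B(f,V)=2i\int(\partial_{\bar z}\epsilon)\,\Pi\,d^2z=-2\pi i\sum_ip_i\,\delta z_i,$$

while $Ch(v,v)=B(V,V)=2iE$. The second identity shows that $C\neq0$. The first says that $v$ is, up to a constant, the vector dual to $\sum p_i\,dz_i$. Together they prove the claim.
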